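\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
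\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title[Local models of closed manifolds]
{Rigidity and arithmeticity of the local models of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the local model of a closed locally homogeneous manifold
cannot be deformed, provided that its isotropy is reductive and
preserves a volume. It follows that only countably many such models
occur, and that the algebraic ones are defined over number fields.
This extends to non-compact isotropy, and to structures that need not
be complete, restrictions known for Lie groups with lattices. We also
show that neither hypothesis can be removed, and that no fixed number
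field suffices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Our subject is the collection of homogeneous spaces that occur as
local models of closed manifolds. Given a connected Lie group $G$ and
a closed subgroup $H$, a manifold $M$ is \textit{locally modelled} on
$X=G/H$ if it has an atlas with values in $X$ whose transition maps
are locally given by elements of $G$. Compact quotients
$\Gamma\backslash X$, known as compact Clifford--Klein forms, are the
main examples. We wish to decide whether the models of closed
manifolds can vary in continuous families, and whether they are
subject to arithmetic constraints.

When $H$ is compact, these are questions about lattices: a closed
manifold modelled on $X$ is complete, and it yields a cocompact
lattice in a group locally isomorphic to $G$. Semisimple groups always
have such lattices, by Borel \cite{Bo}. For other groups there are
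strong restrictions. Malcev \cite{Ma} showed that a simply connected
nilpotent Lie group has a lattice exactly when its Lie algebra is
defined over $\Q$, and Winkelmann \cite{Wi} showed that only countably
many simply connected Lie groups have lattices, although Lie algebras
themselves come in continuous families.

When $H$ is not compact, the link with lattices is lost. The structure
on $M$ need not be complete, its holonomy need not be discrete, and
even for a quotient $\Gamma\backslash X$ the group $\Gamma$ is not a
cocompact lattice in $G$. Which spaces model closed manifolds is then
a long-standing open problem. It has mostly been studied for reductive
$G$, see e.g.\ \cite{Ko,KO,KY,Mo1,KT}. For non-reductive $G$ there are
the obstructions of Benoist--Labourie \cite{BL} and Morita \cite{Mo2},
and results on special classes, such as tangential symmetric spaces
\cite{KY} and Cahen--Wallach spaces \cite{KaO}. The obstructions in
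\cite{BL,Mo2} come from finite-dimensional linear algebra and say
nothing about countability or arithmetic. As far as we know, it has
remained undecided whether the theorems of Malcev and Winkelmann have
counterparts for any general class of non-compact isotropy groups. In
this paper we find such counterparts, and we show that our hypotheses
cannot be omitted.

Call $X=G/H$ \textit{admissible} if $G$ acts effectively, $\Ad(H)$ is
open in a reductive real algebraic subgroup of $\GL(\g)$, and $X$
carries a $G$-invariant volume density. Nothing else is required of
$G$. We prove the following.
\begin{enumerate}
\item On a closed manifold, a small deformation of a structure with
admissible model cannot change the pair $(\g,\h)$, even if one allows
the Lie bracket of $\g$ to vary, keeping the isotropy representation
fixed (Theorem~\ref{thm:rigid}).
\item Up to isomorphism, only countably many pairs $(\g,\h)$ come from
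admissible spaces that model closed manifolds
(Theorem~\ref{thm:count}).
\item If an admissible space models a closed manifold, and $G$ and $H$
are algebraic, then $(\g,\h)$ is defined over a number field
(Theorem~\ref{thm:arith}).
\end{enumerate}
So in any family of pairwise non-isomorphic admissible pairs, the
existence problem has a negative answer with at most countably many
exceptions. For instance, we describe $10$-dimensional spaces $X_t$,
with isotropy $\SL_2(\R)^4$, that have compact quotients when $t$ is
rational and model no closed manifold when $t$ is transcendental.
Statements (2) and (3) both fail without the invariant volume, and
both fail without reductivity.

Our method represents a structure on $M$ by a $1$-form $\omega$ on a
principal $H$-bundle that satisfies the Maurer--Cartan equation, and
treats the Lie bracket $c$ in this equation as a second unknown. We
differentiate the equation along a path of solutions and average the
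result over $M$. What remains is a linear ordinary differential
equation $\dot c_t=A_t\cdot c_t$, whose solutions stay in one
isomorphism class. Several ingredients are borrowed. The averaging is
a cochain-level form of the duality argument behind \cite{KO,BL,Mo1};
for trivial $H$ it is the symmetrization used in \cite{Bel}. We pass
from paths to neighbourhoods by Kuranishi's method \cite{Ku}, as is
done for the Einstein constant in \cite[Ch.~12]{Be}. The principle
that rigid objects are defined over number fields goes back to the
work of Selberg and Weil on lattices, see \cite[Ch.~VI]{Ra}.

We stress two limitations. Our results give nothing new when $G$ is
reductive, since the pairs in question have no moduli in that case.
Also, (3) is only a necessary condition: we do not determine which of
the arithmetic models occur.

Here is the plan. Section~\ref{sec:cartan} translates locally
homogeneous structures into flat Cartan forms.
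Section~\ref{sec:average} introduces the average and uses it to study
paths of such forms (Theorem~\ref{thm:path}).
Section~\ref{sec:rigid} contains the rigidity and countability
theorems, with some of their consequences, and
Section~\ref{sec:arith} contains the arithmeticity theorem. In
Section~\ref{sec:cohom} we compare our argument with the known
cohomological obstructions. Section~\ref{sec:examples} is about
examples.

\subsection*{Notation and conventions}

Closed manifolds are compact, connected and without boundary. Objects
are smooth unless another regularity is specified. We write $\A$ for
the field of real algebraic numbers. A pair $(\g,\h)$ is
\textit{defined over} a subfield $K\subset\R$ if $\g$ has a basis,
containing a basis of $\h$, with structure constants in $K$. A
\textit{reductive real algebraic subgroup} of $\GL(V)$ is the group of
real points of a reductive algebraic subgroup defined over $\R$. It
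has finitely many connected components.

For a skew-symmetric bilinear map $c:V\times V\to V$ and $V$-valued
$1$-forms $\alpha,\beta$, we put
$$
c(\alpha\wedge\beta)(Y,Y')=c(\alpha(Y),\beta(Y'))-c(\alpha(Y'),\beta(Y)).
$$
The group $\GL(V)$ acts on such maps by
$(k\cdot c)(x,y)=k\,c(k^{-1}x,k^{-1}y)$. The corresponding action of
$A\in\End(V)$ is
\begin{equation}\label{eq:action}
(A\cdot c)(x,y)=A\,c(x,y)-c(Ax,y)-c(x,Ay).
\end{equation}

We use two facts about a semialgebraic set defined over $\A$: it is a
finite union of analytic submanifolds that are semialgebraic and
defined over $\A$, and its points with coordinates in $\A$ are dense in
it. Both follow from the Nash cell decomposition
\cite[Prop.~2.9.10]{BCR} and the Tarski--Seidenberg transfer principle
\cite[Ch.~5]{BCR}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cartan forms on principal bundles}\label{sec:cartan}

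To compare structures with different models, we separate the isotropy
representation, which stays fixed, from the Lie bracket, which may
move.

\subsection{Isotropy data and brackets}\label{subsec:data}

\begin{definition}\label{def:datum}
An \textbf{isotropy datum} $(H,V)$ consists of a finite-dimensional
real vector space $V$, the identity component $H$ of a reductive real
algebraic subgroup of $\GL(V)$, and an injective $H$-equivariant map
$\h\to V$, such that $H$ acts on $V/\h$ with determinant $1$. We
regard $\h$ as a subspace of $V$.
\end{definition}

By a \textit{module} we mean a subquotient of a finite sum of tensor
products of copies of $V$ and $V^*$. Since $H$ is Zariski dense in a
reductive group, every module $W$ is completely reducible. So there is
a unique $H$-equivariant projection $\pi_W:W\to W^H$ onto the
invariants, and
\begin{equation}\label{eq:natural}
T\circ\pi_W=\pi_{W'}\circ T \qquad
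\text{for all } T\in\Hom(W,W')^H.
\end{equation}
In particular, the pairing of $(W^*)^H$ with $W^H$ is non-degenerate.

Let $\cB$ be the affine space of $H$-equivariant skew-symmetric
bilinear maps $c:V\times V\to V$ such that
$$
c(\xi,x)=\xi x \qquad \text{for all } \xi\in\h,\ x\in V.
$$
Its elements are called \textit{brackets}; the Jacobi identity is not
imposed. Let $\cK\subset\GL(V)$ be the group of $H$-equivariant
automorphisms that restrict to the identity on $\h$. It acts on $\cB$,
and its Lie algebra is
$$
\mathfrak{k}=\{A\in\End(V)^H \;|\; A|_{\h}=0\}.
$$
Lie brackets in the same $\cK$-orbit define isomorphic pairs
$(\g,\h)$, where $\g=(V,c)$.

\begin{lemma}\label{lem:form}
Let $\h\subset\gl_N(\R)$ be the Lie algebra of a reductive real
algebraic subgroup. Then some $\GL_N(\R)$-conjugate of $\h$ is spanned
by matrices with entries in $\A$.
\end{lemma}

\begin{proof}
Connected complex reductive groups and their representations have
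split forms over $\Q$. Hence the $\GL_N(\C)$-orbit $\mathcal{O}_\C$ of
$\h\otimes\C$, in the Grassmannian of subspaces of $\gl_N(\C)$,
contains a rational point. The set $\mathcal{O}$ of its real points is
therefore semialgebraic and defined over $\Q$. As the fixed set of an
antiholomorphic involution of $\mathcal{O}_\C$, it is a manifold of
real dimension $\dim_\C\mathcal{O}_\C$. The normalizer of
$\h\otimes\C$ in $\gl_N(\C)$ is the complexification of the normalizer
of $\h$, so the $\GL_N(\R)$-orbit of $\h$ has this same dimension. It
is thus open in $\mathcal{O}$, and it contains a point defined over
$\A$.
\end{proof}

\begin{lemma}\label{lem:data}
There are only countably many isotropy data up to isomorphism.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:form}, there are countably many pairs
$H\subset\GL(V)$. Two injective equivariant maps $\h\to V$ have images
with invariant complements, and these complements are isomorphic by
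complete reducibility. So the two maps differ by an equivariant
automorphism of $V$.
\end{proof}

\subsection{Flat Cartan forms}\label{subsec:flat}

Fix an isotropy datum and a principal $H$-bundle $P$ over a closed
manifold $M$. A function $f$ from $P$ to a module is
\textit{equivariant} if $f(ph)=h^{-1}f(p)$.

\begin{definition}\label{def:cartan}
A \textbf{Cartan form} is a $V$-valued $1$-form $\omega$ on $P$ such
that
\begin{enumerate}
\item $R_h^*\omega=h^{-1}\omega$ for all $h\in H$;
\item $\omega(\xi_P)=\xi$ for all $\xi\in\h$, where $\xi_P$ is the
fundamental vector field;
\item $\omega_p:T_pP\to V$ is an isomorphism for all $p\in P$.
\end{enumerate}
It is \textbf{flat}, with bracket $c\in\cB$, if
\begin{equation}\label{eq:MC}
F(c,\omega):=\dd\omega+\tfrac12\,c(\omega\wedge\omega)=0.
\end{equation}
\end{definition}

Let $E=P\times_HV$. We identify $\Omega^\bullet(M,E)$ with the space of
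horizontal equivariant $V$-valued forms on $P$. The forms satisfying
(1) and (2) make up an affine space over $\Omega^1(M,E)$, which gives a
meaning to the $C^k$ and H\"older topologies on them. Since $M$ is
compact, (3) is a $C^0$-open condition. We will also allow Cartan forms
of class $C^1$.

For $x\in V$, let $\widetilde{x}$ be the vector field on $P$ with
$\omega(\widetilde{x})=x$. Then \eqref{eq:MC} is equivalent to
\begin{equation}\label{eq:fields}
\omega([\widetilde{x},\widetilde{y}])=c(x,y)
\qquad \text{for all } x,y\in V.
\end{equation}
So the bracket of a flat Cartan form is unique, and it depends
continuously on $\omega$ in the $C^1$ topology. If $\omega$ is smooth,
$c$ is a Lie bracket.

\begin{example}\label{ex:GX}
Suppose that $M$ is locally modelled on an admissible space $G/H$. As
$G$ is connected and acts effectively, $\Ad$ is injective on $H$. Hence
$H$ has finitely many components, and a finite cover of $M$ is modelled
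on $G/H^0$. Passing to this cover does not change $(\g,\h)$, so we may
assume that $H$ is connected. Then $(H,\g)$ is an isotropy datum.

Pull back the bundle $G\to G/H$ by the charts of $M$, and glue the
pieces by left translations. This gives a principal $H$-bundle $P\to
M$. The left Maurer--Cartan form of $G$ induces on it a flat Cartan
form $\omega$, whose bracket is that of $\g$. Let $\widehat{P}$ be the
pull-back of $P$ to the universal cover of $M$, and let
$\rho:\pi_1(M)\to G$ be the holonomy. The developing map lifts to a
map $\Delta:\widehat{P}\to G$ with
\begin{equation}\label{eq:dev}
\Delta(\gamma ph)=\rho(\gamma)\Delta(p)h,\qquad
\Delta^{-1}\dd\Delta=\omega .
\end{equation}
See e.g.\ \cite{Go,Sh} for these standard constructions.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Families of flat Cartan forms}\label{sec:average}

We keep the isotropy datum $(H,V)$ and the bundle $P\to M$ of
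Section~\ref{subsec:flat}.

\subsection{The average}\label{subsec:average}

Let $\omega$ be a Cartan form of class $C^1$. Each point of $P$ over
$m\in M$ gives an isomorphism $T_mM\cong V/\h$. As $H$ acts on $V/\h$
with determinant $1$, a fixed positive density on $V/\h$ induces a
positive $C^1$ density $\nu$ on $M$.

The group $H$ may be non-compact, so we cannot integrate over $P$. We
project to the invariants instead. If $f:P\to W$ is continuous and
equivariant, then $\pi_W\circ f$ is constant on the fibres of $P$, and
we define
\begin{equation}\label{eq:average}
\av{f}=\frac{\int_M(\pi_W\circ f)\,\nu}{\int_M\nu}\;\in W^H .
\end{equation}
The average of a constant function with value in $W^H$ is that value.
By \eqref{eq:natural},
\begin{equation}\label{eq:commute}
\av{T\circ f}=T\av{f}\qquad\text{for all } T\in\Hom(W,W')^H.
\end{equation}
If $f$ is $C^1$, define $\nabla f:P\to\Hom(V,W)$ by $(\nabla
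f)(x)=\dd f(\widetilde{x})$. This function is again equivariant, since
$\widetilde{x}(ph)=(R_h)_*\widetilde{hx}(p)$.

\begin{proposition}\label{prop:stokes}
If $\omega$ is flat, then $\av{\nabla f}=0$ for every equivariant
function $f:P\to W$ of class $C^1$.
\end{proposition}

\begin{proof}
We first take an equivariant $C^1$ function $u:P\to V$. The vector
field $\widetilde{u}=\omega^{-1}(u)$ on $P$ is $H$-invariant, so it
projects to a $C^1$ vector field $\overline{u}$ on $M$. Let $\mu$ be
the density on $P$ obtained through $\omega$ from a constant density
on $V$. We compute the divergence of $\widetilde{u}$ with respect to
$\mu$ in two ways.

Let $c$ be the bracket of $\omega$, and put $\tau(x)=\tr c(x,\cdot)$.
By \eqref{eq:MC}, $\mathcal{L}_{\widetilde{x}}\,\omega=-c(x,\omega)$
for $x\in V$, so $\dv_\mu\widetilde{x}=-\tau(x)$. Expanding $u$ in a
basis of $V$, we get
\begin{equation}\label{eq:div1}
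\dv_\mu\widetilde{u}=\tr(\nabla u)-\tau(u).
\end{equation}

Next take a local section $s$ of $P$ over $O\subset M$, so that
$P|_O\cong O\times H$ and $\omega=h^{-1}s^*\omega+h^{-1}\dd h$. Since
$h$ has determinant $1$ on $V/\h$, the density $\mu$ is the product of
$\nu$ and a left Haar measure on $H$. The field $\widetilde{u}$ is the
sum of $\overline{u}$ and a right-invariant vector field on $H$ that
depends on the point of $O$. Right-invariant vector fields generate
left translations, which preserve left Haar measure. Hence
\begin{equation}\label{eq:div2}
\dv_\mu\widetilde{u}=\dv_\nu\overline{u}.
\end{equation}
By \eqref{eq:div1}, \eqref{eq:div2} and the divergence theorem on $M$,
$$
\av{\tr(\nabla u)}=\av{\tau(u)}.
$$
Taking for $u$ a constant function with value in $V^H$, we see that
$\tau$ vanishes on $V^H$. But $\tau$ is $H$-invariant, so
$\tau=\tau\circ\pi_V=0$. We conclude that $\av{\tr(\nabla u)}=0$ for
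all $u$.

Now let $f:P\to W$ be as in the statement, and let
$\lambda\in\Hom(W,V)^H$. By \eqref{eq:commute} and the case
$u=\lambda\circ f$,
$$
\tr\big(\lambda\circ\av{\nabla f}\big)=\av{\tr\nabla(\lambda\circ f)}=0.
$$
The trace pairing of $\Hom(W,V)^H$ with $\Hom(V,W)^H$ is
non-degenerate, so $\av{\nabla f}=0$.
\end{proof}

\subsection{The variation of the bracket}\label{subsec:path}

All our results rest on the next theorem.

\begin{theorem}\label{thm:path}
Let $(\omega_t)_{t\in[0,1]}$ be a $C^1$ path in the space of Cartan
forms of class $C^1$. Suppose that each $\omega_t$ is flat, with
bracket $c_t$. Then there is a $C^1$ path $k_t$ in $\cK$ such that
$k_0=\mathrm{Id}$ and $c_t=k_t\cdot c_0$.
\end{theorem}

\begin{proof}
By \eqref{eq:MC}, $c_t$ is $C^1$ in $t$. Fix $t$, and drop it from the
notation. The form $\dot\omega$ is horizontal and equivariant, so
$$
\Phi=\dot\omega\circ\omega^{-1}:P\longrightarrow\End(V)
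$$
is an equivariant $C^1$ function whose values vanish on $\h$.
Differentiating \eqref{eq:MC} in $t$ and evaluating on
$(\widetilde{x},\widetilde{y})$, we find
$$
\dd\dot\omega(\widetilde{x},\widetilde{y})+c(\Phi x,y)+c(x,\Phi y)
+\dot c(x,y)=0 .
$$
On the other hand, \eqref{eq:fields} gives
$$
\dd\dot\omega(\widetilde{x},\widetilde{y})
=(\nabla\Phi)(x)\,y-(\nabla\Phi)(y)\,x-\Phi\,c(x,y).
$$
For $S\in\Hom(V,\End(V))$, write $\Alt(S)(x,y)=S(x)y-S(y)x$. In the
notation of \eqref{eq:action}, the last two equations say that
\begin{equation}\label{eq:variation}
\dot c=\Phi\cdot c-\Alt(\nabla\Phi).
\end{equation}

We average this identity. Its left-hand side is an invariant constant.
The linear map $\Alt$ is equivariant, and so is $A\mapsto A\cdot c$,
because $c$ is invariant. By \eqref{eq:commute} and
Proposition~\ref{prop:stokes},
\begin{equation}\label{eq:ODE}
\dot c_t=A_t\cdot c_t,\qquad\text{where } A_t=\av{\Phi_t}
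\end{equation}
and the average is the one defined by $\omega_t$. Applying
\eqref{eq:commute} to the restriction map $\End(V)\to\Hom(\h,V)$, we
see that $A_t\in\mathfrak{k}$. Formula \eqref{eq:average} shows that
$A_t$ is continuous in $t$.

Let $k_t\in\cK$ solve $\dot k_t=A_tk_t$ with $k_0=\mathrm{Id}$. Then
$k_t\cdot c_0$ and $c_t$ solve the same linear equation \eqref{eq:ODE}
with the same initial value, so they coincide.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rigidity of the model}\label{sec:rigid}

\subsection{From paths to neighbourhoods}\label{subsec:local}

In Theorem~\ref{thm:path} the two forms being compared must be joined
by a path. We now show that it is enough for them to be close.

\begin{theorem}\label{thm:rigid}
Let $(H,V)$ be an isotropy datum, let $P$ be a principal $H$-bundle
over a closed manifold, and let $\omega_0$ be a flat Cartan form on
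$P$, with bracket $c_0$. Then every flat Cartan form in some
$C^2$-neighbourhood of $\omega_0$ has its bracket in $\cK\cdot c_0$.
\end{theorem}

\begin{remark}
The bracket $c_0$ need not be rigid as a Lie bracket. For instance, if
$H$ is trivial and $M$ is a torus with its standard coframe, then
$c_0=0$, and every Lie bracket on $V$ has multiples arbitrarily close
to $c_0$. Nor is the structure $\omega_0$ rigid: its holonomy can often
be deformed.
\end{remark}

The proof needs some preparation and two lemmas. The formula
$D\beta=\dd\beta+c_0(\omega_0\wedge\beta)$, with
$Du=\dd u+c_0(\omega_0,u)$ in degree $0$, defines a connection on $E$
and its exterior derivative. This connection is flat, by \eqref{eq:MC}
and the Jacobi identity for $c_0$. Choose a Riemannian metric on $M$
and a fibre metric on $E$. Let $D^*$ be the formal adjoint of $D$, and
let $\mathsf{G}$ be the Green operator of $DD^*+D^*D$. Let
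$\mathcal{H}$ be the finite-dimensional space of harmonic $E$-valued
$1$-forms.

Fix $0<\alpha<1$, and write $\Omega^j_{k}$ for the Banach space of
$E$-valued $j$-forms of class $C^{k,\alpha}$. By the Schauder
estimates, $D^*\mathsf{G}:\Omega^2_0\to\Omega^1_1$ is bounded. Hodge
theory gives
\begin{equation}\label{eq:hodge}
a-D\mathsf{G}D^*a-D^*\mathsf{G}Da\in\mathcal{H}
\qquad\text{for all } a\in\Omega^1_1 .
\end{equation}
For $(c,a)\in\cB\times\Omega^1_1$, we have
\begin{equation}\label{eq:FQ}
F(c,\omega_0+a)=Da+Q(c,a),
\end{equation}
where
$$
Q(c,a)=\tfrac12\,c_0(a\wedge a)
+\tfrac12\,(c-c_0)\big((\omega_0+a)\wedge(\omega_0+a)\big).
$$
The last term is horizontal because $c-c_0$ vanishes whenever one of
its arguments lies in $\h$. So $Q$ is a continuous polynomial map
$\cB\times\Omega^1_1\to\Omega^2_0$.

\begin{lemma}\label{lem:gauge}
Let $\mathcal{U}$ be a neighbourhood of $(c_0,0)$ in
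$\cB\times\Omega^1_1$. If $(c,a)$ is close enough to $(c_0,0)$, $c$ is
a Lie bracket and $F(c,\omega_0+a)=0$, then there is $a'$ such that
$$
(c,a')\in\mathcal{U},\qquad F(c,\omega_0+a')=0,\qquad D^*a'=0 .
$$
\end{lemma}

\begin{proof}
Put $\omega=\omega_0+a$ and $\psi(z)=(1-e^{-z})/z$. View $u\in\Omega^0_2$
as an equivariant function $P\to V$, write $\ad_cu=c(u,\cdot)$, and set
$$
a^u=a+\psi(\ad_cu)\big(\dd u+c(\omega,u)\big).
$$
Since $\dd u+c(\omega,u)=Du+c(a,u)+(c-c_0)(\omega_0,u)$, the form
$a^u$ is horizontal and equivariant. The assignment $(c,a,u)\mapsto
a^u$ is a smooth map
$\cB\times\Omega^1_1\times\Omega^0_2\to\Omega^1_1$. Its derivative in
$u$ at $(c_0,0,0)$ is $D$.

Let $L_k\subset\Omega^0_k$ be the $L^2$-orthogonal complement of the
parallel sections. Then $D^*a^u\in L_0$, and $D^*D:L_2\to L_0$ is an
isomorphism. By the implicit function theorem, for $(c,a)$ near
$(c_0,0)$ there is $u\in L_2$ with $D^*a^u=0$, and $u\to0$ as
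$(c,a)\to(c_0,0)$. We take $a'=a^u$, so $(c,a')\in\mathcal{U}$ when
$(c,a)$ is close enough to $(c_0,0)$.

Now suppose that $c$ is a Lie bracket. Let $g=\exp u$, a $C^2$ map from
$P$ to a Lie group with Lie algebra $(V,c)$. Then
$$
\omega_0+a'=e^{-\ad_cu}\omega+\psi(\ad_cu)\,\dd u
=\Ad(g^{-1})\,\omega+g^{-1}\dd g .
$$
This is a gauge transform of $\omega$, so
$F(c,\omega_0+a')=\Ad(g^{-1})F(c,\omega)=0$.
\end{proof}

\begin{lemma}\label{lem:kuranishi}
There are a neighbourhood $\mathcal{U}$ of $(c_0,0)$ in
$\cB\times\Omega^1_1$ and a finite-dimensional real analytic
submanifold $\cN\subset\mathcal{U}$ such that
\begin{enumerate}
\item $\omega_0+a$ is a Cartan form for all $(c,a)\in\mathcal{U}$;
\item $\cN$ contains every $(c,a)\in\mathcal{U}$ with
$F(c,\omega_0+a)=0$ and $D^*a=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the polynomial map of $\cB\times\Omega^1_1$ to itself given by
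$$
\Psi(c,a)=\big(c,\;a+D^*\mathsf{G}\,Q(c,a)\big).
$$
It fixes $(c_0,0)$. Since $Q(c_0,a)$ is quadratic in $a$, the
derivative of $\Psi$ at $(c_0,0)$ is triangular, with identity maps on
the diagonal. So $\Psi$ restricts to an analytic diffeomorphism from a
neighbourhood $\mathcal{U}$ of $(c_0,0)$ onto an open set. We shrink
$\mathcal{U}$ so that (1) holds, and we put
$\cN=\mathcal{U}\cap\Psi^{-1}(\cB\times\mathcal{H})$. For $(c,a)$ as
in (2), we have $Q(c,a)=-Da$ by \eqref{eq:FQ}. Then \eqref{eq:hodge}
shows that $\Psi(c,a)\in\cB\times\mathcal{H}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Take $\mathcal{U}$ and $\cN$ as in Lemma~\ref{lem:kuranishi}. Let
$\cS\subset\cN$ be the zero set of the real analytic function
$$
(c,a)\longmapsto\|F(c,\omega_0+a)\|^2_{L^2}.
$$
We use the uniformization theorem \cite[Thm.~0.1]{BM}: a closed
subanalytic subset of a real analytic manifold is the image of a real
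analytic manifold under a proper analytic map. Let
$\varphi:\Sigma\to\cN$ be such a map, with image $\cS$.

A smooth path in $\Sigma$ gives a $C^1$ path of flat Cartan forms of
class $C^1$. By Theorem~\ref{thm:path}, the $\cK$-orbit of the bracket
is therefore constant on each connected component of $\Sigma$. Let
$\Sigma'$ be the union of the components that meet
$\varphi^{-1}(c_0,0)$. As $\varphi$ is proper,
$\varphi(\Sigma\setminus\Sigma')$ is closed in $\cN$, and it does not
contain $(c_0,0)$. So, after shrinking $\mathcal{U}$, we have
$c\in\cK\cdot c_0$ for all $(c,a)\in\cS\cap\mathcal{U}$.

Finally, let $\omega=\omega_0+a$ be a smooth flat Cartan form that is
$C^2$-close to $\omega_0$. Its bracket $c$ is a Lie bracket close to
$c_0$, and $a$ is small in $\Omega^1_1$. Lemma~\ref{lem:gauge} produces
a pair $(c,a')\in\mathcal{U}$, with the same $c$, which lies in $\cS$
by Lemma~\ref{lem:kuranishi}. Hence $c\in\cK\cdot c_0$.
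\end{proof}

\subsection{Countability}\label{subsec:count}

\begin{theorem}\label{thm:count}
Consider all flat Cartan forms, for all isotropy data and all closed
manifolds. Their brackets define only countably many pairs $(\g,\h)$
up to isomorphism. In particular, only countably many pairs $(\g,\h)$
come from admissible homogeneous spaces on which a closed manifold is
locally modelled.
\end{theorem}

\begin{proof}
There are countably many isotropy data, by Lemma~\ref{lem:data}, and
countably many closed manifolds up to diffeomorphism. Over each of
them there are countably many principal $H$-bundles up to isomorphism,
since $BH$ has the homotopy type of a countable complex. So we may fix
$(H,V)$ and $P$.

The set of flat Cartan forms on $P$, with the $C^2$ topology, is a
subspace of a separable metric space. By Theorem~\ref{thm:rigid}, the
$\cK$-orbit of the bracket is a locally constant function on it. Such
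a function takes only countably many values. The last assertion
follows from Example~\ref{ex:GX}.
\end{proof}

We record two consequences of Theorems~\ref{thm:rigid} and
\ref{thm:count}.

\begin{itemize}
\item[(a)] Geometric transitions, in the spirit of \cite{CDW}, cannot
take place on a closed manifold if the isotropy datum stays fixed: when
flat Cartan forms $\omega_j$ converge in $C^2$ to a Cartan form, the
limit is flat, and it has the same model as $\omega_j$ for large $j$.
For example, write $\g=\h\oplus\q$ as a module, and let $k_s\in\cK$ act
on $\q$ by the scalar $s$. As $s\to\infty$, the bracket $k_s\cdot c$
tends to that of $\h\ltimes\q$, with $\q$ abelian. So, unless $(\g,\h)$
is already isomorphic to $(\h\ltimes\q,\h)$, no sequence of structures
with model $(\g,\h)$ converges, after rescaling by $k_{s_j}$ with
$s_j\to\infty$, to a Cartan form.

\item[(b)] Let $M$ be a closed locally homogeneous pseudo-Riemannian
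manifold, and let $\g$ be the Lie algebra of germs of Killing fields
at a point $o$. The germs of isometries fixing $o$ form an algebraic
subgroup of $\mathrm{O}(T_oM)$, namely the stabilizer of the curvature
and its covariant derivatives. The germs of isometries sending $o$ to
arbitrary points form a principal bundle over $M$, with a canonical
flat $\g$-valued Cartan form. Applying Theorem~\ref{thm:count} to a
finite cover, we see that only countably many Killing algebras $\g$
occur among those $M$ whose local isotropy group is reductive.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Arithmeticity of algebraic models}\label{sec:arith}

For algebraic groups, countability can be replaced by a more precise
statement.

\begin{theorem}\label{thm:arith}
Let $G\subset\GL_N(\R)$ be the identity component of a real algebraic
group, and let $H\subset G$ be an open subgroup of a reductive real
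algebraic subgroup. Assume that $G$ acts effectively on $G/H$ and
preserves a volume density. If some closed manifold is locally
modelled on $G/H$, then $(\g,\h)$ is defined over a real number field.
\end{theorem}

\begin{remark}\label{rem:malcev}
Let $U$ be a simply connected nilpotent Lie group, and let $L$ be the
identity component of a reductive algebraic group of volume-preserving
automorphisms of $U$. If a closed manifold is locally modelled on
$U=(L\ltimes U)/L$, the theorem shows that the nilpotent Lie algebra
of $U$ is defined over a number field. For trivial $L$ this is a weak
form of Malcev's theorem. For non-compact $L$ it is obtained without
knowing that the structure is complete, or that its holonomy is
virtually solvable.
\end{remark}

The idea of the proof is to move $G$ and the holonomy together until
all coefficients become algebraic, and then to apply
Theorem~\ref{thm:path}. Let $M$ be the given closed manifold. As in
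Example~\ref{ex:GX}, we may assume that $H$ is connected. By
Lemma~\ref{lem:form}, we may also assume that $\h\subset\gl_N(\R)$ is
spanned by matrices with entries in $\A$.

Let $T$ be the space of real polynomials of degree at most $d$ on
$N\times N$ matrices, on which $\GL_N(\R)$ acts through right
translations. Let $W_0\subset T$ consist of the polynomials that
vanish on the algebraic group of which $G$ is the identity component.
For $d$ large, this algebraic group is the stabilizer of $W_0$. For any
subspace $W\subset T$, let $G_W\subset\GL_N(\R)$ be its stabilizer. The
Lie algebra of $G_W$ is $\g_W=\{x\in\gl_N(\R)\;|\;xW\subset W\}$.

Let $\mathcal{Z}$ be the set of pairs $z=(W_z,\rho_z)$, where
$W_z\subset T$ is a subspace and $\rho_z:\pi_1(M)\to G_{W_z}$ is a
homomorphism, such that
$$
\dim W_z=\dim W_0,\qquad \h\subset\g_{W_z},\qquad
\dim\g_{W_z}=\dim\g .
$$
A finite presentation of $\pi_1(M)$ exhibits $\mathcal{Z}$ as a
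semialgebraic set defined over $\A$. It contains $z_0=(W_0,\rho)$,
where $\rho$ is the holonomy of $M$. Hence $z_0$ lies in an analytic
manifold $Z\subset\mathcal{Z}$ in which the points defined over $\A$
are dense. We abbreviate $G_{W_z}$ and $\g_{W_z}$ to $G_z$ and $\g_z$.
The spaces $\g_z$ are the kernels of a smooth family of linear maps of
constant rank, so they depend smoothly on $z\in Z$.

Put $\cG=\{(z,g)\in Z\times\GL_N(\R)\;|\;g\in G_z\}$. Let
$\cG'\subset\cG$ be the set of points through which there passes a
smooth local section of $\cG\to Z$.

\begin{lemma}\label{lem:family}
The set $\cG'$ is a submanifold of $Z\times\GL_N(\R)$, and $\cG'\to Z$
is a submersion. Its fibre over $z$ is an open subgroup of $G_z$
containing $H$ and $\rho_z(\pi_1(M))$.
\end{lemma}

\begin{proof}
Fix $z_1\in Z$ and a complement $\mathfrak{m}$ of $\g_{z_1}$ in
$\gl_N(\R)$. Near $(z_1,1)$, the points of $Z\times\GL_N(\R)$ are
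uniquely and smoothly written as $(z,e^\eta e^\xi)$, with
$\eta\in\mathfrak{m}$ and $\xi\in\g_z$ small. Such a point lies in
$\cG$ if and only if $e^\eta W_z=W_z$. The map
$(z,\eta)\mapsto(z,e^\eta W_z)$ is an immersion at $(z_1,0)$, so it is
injective nearby, and the condition just says that $\eta=0$. Thus near
$(z_1,1)$ the set $\cG$ is a submanifold that submerses onto an open
subset of $Z$.

Multiplying by a local section, we obtain the same conclusion near
every point of $\cG'$. In particular $\cG'$ is open in $\cG$. Products
and inverses of local sections are local sections, so the fibres of
$\cG'$ are open subgroups. They contain the connected group $H$,
because $\h\subset\g_z$. They contain $\rho_z(\gamma)$, because
$z\mapsto\rho_z(\gamma)$ is a section.
\end{proof}

The next lemma is the Ehresmann--Thurston principle (see \cite{Go}),
in a version where the group varies as well.

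\begin{lemma}\label{lem:ET}
Let $\Delta:\widehat{P}\to G$ be as in \eqref{eq:dev}. There are maps
$\Delta_z:\widehat{P}\to G_z$, depending smoothly on $z\in Z$ near
$z_0$, such that $\Delta_{z_0}=\Delta$ and
$$
\Delta_z(\gamma ph)=\rho_z(\gamma)\Delta_z(p)h
\qquad\text{for all } \gamma\in\pi_1(M),\ h\in H.
$$
\end{lemma}

\begin{proof}
The group $\pi_1(M)\times H$ acts freely and properly on
$\widehat{P}$, with quotient $M$. It acts on $\cG'$ by
$(z,g)\mapsto(z,\rho_z(\gamma)gh)$. By Lemma~\ref{lem:family}, the
quotient
$$
\mathcal{E}=(\widehat{P}\times\cG')/(\pi_1(M)\times H)
$$
is a manifold, and $\mathcal{E}\to M\times Z$ is a submersion. The
families we seek are the sections of this submersion over
neighbourhoods of $M\times\{z_0\}$, and $\Delta$ is a section over
$M\times\{z_0\}$ itself. To extend it, choose coordinates on $Z$
centred at $z_0$, lift the coordinate vector fields to $\mathcal{E}$,
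and compose their flows. As $M$ is compact, these flows are defined on
the image of the given section for a uniform time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
We work with the isotropy datum $(H,\g)$. Since $H$ is reductive, there
is an $H$-equivariant projection $\mathrm{pr}:\gl_N(\R)\to\g$. For $z$
near $z_0$ it restricts to an isomorphism $\g_z\to\g$. This
isomorphism is $H$-equivariant and is the identity on $\h$, so it
carries the commutator of $\g_z$ to a bracket $c_z\in\cB$.

The form $\Delta_z^{-1}\dd\Delta_z$ takes values in $\g_z$ and
satisfies the Maurer--Cartan equation. It is invariant under
$\pi_1(M)$, so
$$
\omega_z=\mathrm{pr}\circ(\Delta_z^{-1}\dd\Delta_z)
$$
descends to $P$. By the equivariance of $\Delta_z$ under $H$, it
satisfies conditions (1) and (2) of Definition~\ref{def:cartan}. It
satisfies (3) for $z$ near $z_0$, because $\omega_{z_0}=\omega$. Thus
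$\omega_z$ is a smooth family of flat Cartan forms, with brackets
$c_z$.

By Theorem~\ref{thm:path}, $(\g_z,\h)$ is isomorphic to $(\g,\h)$ for
all $z$ in a connected neighbourhood of $z_0$. Choose such a $z$
defined over $\A$. Then $\g_z$ is spanned by matrices with entries in
$\A$, and so is $\h$. The finitely many entries of a basis of $\g_z$
that contains a basis of $\h$ generate a real number field, over which
$(\g_z,\h)$ is defined.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relation with relative Lie algebra cohomology}\label{sec:cohom}

We now explain how the average is related to the obstructions of
\cite{KO,BL,Mo1,Mo2}. Those obstructions exploit the map from
relative Lie algebra cohomology, with trivial coefficients, to the de
Rham cohomology of $M$.

Let $\omega$ be a flat Cartan form with bracket $c$, and put
$\g=(V,c)$. Let $W$ be a tensor product of copies of $\g$ and $\g^*$,
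and let $W_P=P\times_HW$ be the associated flat bundle. Using $\omega$,
we identify $k$-forms on $M$ with values in $W_P$ with equivariant
functions
$$
f:P\longrightarrow\Hom(\wedge^k(\g/\h),W)\subset\Hom(\wedge^k\g,W).
$$
The constant functions make up the relative complex
$C^\bullet(\g,\h;W)$.

\begin{proposition}\label{prop:retract}
The average is a chain map $\Omega^\bullet(M,W_P)\to
C^\bullet(\g,\h;W)$, and it is a left inverse of the inclusion. In
particular, the map $H^\bullet(\g,\h;W)\to H^\bullet(M;W_P)$ is
injective.
\end{proposition}

\begin{proof}
By \eqref{eq:fields}, the exterior derivative of $f$ is $\delta
f+\Alt(\nabla f)$, where $\delta$ is the Chevalley--Eilenberg
differential, applied pointwise, and $\Alt$ is skew-symmetrization.
Both $\delta$ and $\Alt$ are equivariant. So the average of this
derivative is $\delta\av{f}$, by \eqref{eq:commute} and
Proposition~\ref{prop:stokes}.
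\end{proof}

Injectivity alone also follows from Poincar\'e duality, which is the
usual argument for trivial coefficients. What matters for us is the
case $W=\g$, since $H^2(\g,\h;\g)$ contains the infinitesimal
deformations of the bracket, cf.\ \cite{NR}. Equation
\eqref{eq:variation} says that $\dot c$ becomes exact on $M$, so its
class in $H^2(\g,\h;\g)$ is zero.

\begin{remark}
The vanishing of these classes would not by itself prove
Theorem~\ref{thm:path}. For trivial $H$ and a non-zero Lie bracket $c$,
the path $c_t=t^2c$ has $[\dot c_t]=0$ for every $t$, yet it changes
its isomorphism type at $t=0$. We need a primitive of $\dot c_t$ that
stays bounded, and the average provides one.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples and the role of the hypotheses}\label{sec:examples}

\subsection{A family with an arithmetic answer}\label{subsec:family}

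For $t\in\R\setminus\{0,1\}$, let $\uu_t$ be the $2$-step nilpotent Lie
algebra with basis $x_1,y_1,\ldots,x_4,y_4,z_1,z_2$ and non-zero
brackets
$$
[x_1,y_1]=z_1,\quad [x_2,y_2]=z_2,\quad [x_3,y_3]=z_1+z_2,\quad
[x_4,y_4]=z_1+tz_2 .
$$
Let $U_t$ be the simply connected group of $\uu_t$. A linear form $\xi$
on the centre $\mathfrak{z}=[\uu_t,\uu_t]$ gives a $2$-form
$\xi\circ[\cdot,\cdot]$ on $\uu_t/\mathfrak{z}$. Its Pfaffian is the
binary quartic
\begin{equation}\label{eq:pf}
\xi_1\,\xi_2\,(\xi_1+\xi_2)\,(\xi_1+t\xi_2),\qquad \xi_i=\xi(z_i).
\end{equation}
The absolute invariant of this quartic,
$$
j(t)=\frac{(t^2-t+1)^3}{t^2(t-1)^2},
$$
is a rational function of its coefficients, defined over $\Q$, which is
unchanged by linear substitutions and by scaling. So $j(t)$ is an
isomorphism invariant of $\uu_t$, and it lies in every field over which
$\uu_t$ is defined.

\begin{example}\label{ex:Xt}
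Let $H=\SL_2(\R)^4$ act on $\uu_t$, with the $i$-th factor acting on
the span of $x_i,y_i$. Put $G_t=H\ltimes U_t$ and $X_t=G_t/H$. This
space satisfies the hypotheses of Theorem~\ref{thm:arith}. If $t$ is
rational, $U_t$ has a cocompact lattice \cite{Ma}, so $X_t$ has a
compact quotient. If $t$ is transcendental, so is $j(t)$. As $\uu_t$ is
the radical of the Lie algebra of $G_t$, Theorem~\ref{thm:arith} shows
that no closed manifold is locally modelled on $X_t$.

The set of those $t$ for which $X_t$ models a closed manifold is thus
dense, with dense complement. No finite system of polynomial equations
and inequalities in the structure constants can describe it. The same
conclusions hold if $H$ is replaced by the positive diagonal subgroup
of its first factor, which preserves a left-invariant Lorentzian metric
on $U_t$.
\end{example}

\begin{example}\label{ex:fields}
In contrast with Malcev's theorem, the number field in
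Theorem~\ref{thm:arith} cannot be bounded. Let $t$ be algebraic, and
regard the $\Q(t)$-span of the above basis as a Lie algebra over $\Q$.
Its extension of scalars to $\R$ is $\uu_t\oplus\uu'$, with $\uu'$
nilpotent. The corresponding group $U_t\times U'$ has a cocompact
lattice, so $(G_t\times U')/H$ has a compact quotient. The Lie algebra
of $G_t$ is perfect, so it is the last term of the derived series of
the Lie algebra of $G_t\times U'$. Hence any field of definition of the
latter contains $j(t)$. Now $j$ takes every real value greater than
$27/4$, and every real number field has a primitive element in this
range. So any prescribed real number field is contained in all fields
of definition of some model with a compact quotient.
\end{example}

\subsection{Dropping the hypotheses}\label{subsec:sharp}

\begin{example}[No invariant volume]\label{ex:hopf}
For $s>0$, let $\delta_s$ be the automorphism of $U_t$ that multiplies
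$x_i,y_i$ by $s$ and $z_i$ by $s^2$. The group $H=\{\delta_s\}$ is
reductive, but it does not preserve volume. The Hopf manifold
$(U_t\setminus\{1\})/\langle\delta_2\rangle$ is closed, and it is
locally modelled on $(H\ltimes U_t)/H$, whatever the value of $t$.
Since $\uu_t$ is the nilradical of $\h\ltimes\uu_t$, the conclusions of
Theorems~\ref{thm:count} and \ref{thm:arith} both fail.
\end{example}

\begin{example}[Unipotent isotropy]\label{ex:unipotent}
Let $H_t=\Ad(U_t)$ act linearly on the vector space
$\uu_t\cong\R^{10}$, and put $G=H_t\ltimes\R^{10}$. The space $G/H_t$
has an invariant volume, and the torus $\R^{10}/\mathbb{Z}^{10}$ is a
compact quotient of it. The Lie algebra $\g$ is $2$-step nilpotent,
with a $2$-dimensional centre, and its Pfaffian is the square of
\eqref{eq:pf}, up to sign. So $j(t)$ is an invariant of $\g$ and lies
in all its fields of definition. Again both conclusions fail.
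\end{example}

In the last example the isotropy representation itself varies with
$t$. Countability fails even when this representation is fixed, as the
following Lorentzian symmetric spaces show; cf.\ \cite{KaO}.

\begin{example}[A fixed non-reductive isotropy group]\label{ex:CW}
Let $J$ be a skew-symmetric $4\times4$ matrix with eigenvalues $\pm
i\lambda_1,\pm i\lambda_2$, where $0<\lambda_1<\lambda_2$. In
coordinates $(u,v,x)\in\R\times\R\times\R^4$, the Lorentzian metric
$$
2\,\dd u\,\big(\dd v+\tfrac12\,Jx\cdot\dd x\big)+|\dd x|^2
$$
is left-invariant on the product of $\R$ with the $5$-dimensional
Heisenberg group. This group has a cocompact lattice, so the metric
descends to a closed manifold. The substitution $x=e^{-uJ/2}y$ turns it
into
$$
2\,\dd u\,\dd v-\tfrac14\,|Jy|^2\,\dd u^2+|\dd y|^2,
$$
which is the metric of a Cahen--Wallach space \cite{CW}. Its Killing
algebra is the semidirect product of $\R^3$ with the $9$-dimensional
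Heisenberg algebra. Its connected isotropy group is
$\mathrm{SO}(2)^2\ltimes\R^4\subset\mathrm{SO}(1,5)$, for all
$\lambda_1,\lambda_2$; see \cite{CW,KaO}. In suitable coordinates
$(s,\theta_1,\theta_2)$ on $\R^3$, the non-zero roots of the Killing
algebra are $i(\pm\theta_k\pm s\lambda_k/2)$, with $k=1,2$. The number
$\lambda_1/\lambda_2$ is a ratio of two differences of roots, so the
Lie algebra determines it up to finitely many choices. Hence
uncountably many Killing algebras occur, and reductivity cannot be
omitted from item (b) in Section~\ref{subsec:count}.
\end{example}

\end{document}
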